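# Thin hierarchies and a Morse inaccessible CAT(0) group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cordes, Karrer and Ruane proved that, in a Morse accessible group, every infinite connected component of the Morse boundary is the relative Morse boundary of its stabilizer, and that these stabilizers are leaf groups of a hierarchy. We extend their theorem to hierarchies whose edge and vertex groups may be distorted or infinitely generated, and whose graphs of groups may be infinite.

We then show that the theorem does not extend to all finitely presented groups. There is a CAT(0) group whose Morse boundary has an infinite component that is not the relative Morse boundary of any subgroup. The translates of this component are not point-convergent, which answers a question of Karrer, Miraftab and Zbinden. The same boundary has infinitely many orbits of circle components.

## 1. Introduction

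### 1.1. Hierarchies and components of the Morse boundary

By Dunwoody's accessibility theorem [Du1], the Gromov boundary of a hyperbolic group has finitely many orbits of infinite connected components, and each is the boundary of its finitely generated stabilizer. We study how much of this survives for the Morse boundary $\partial_*G$ of a finitely generated group [CS, Cor], with its direct limit topology. For $H\le G$, the *relative Morse boundary* $(\partial_*H,G)\subseteq\partial_*G$ consists of the classes of Morse rays that stay in a bounded neighborhood of $H$.

Fioravanti and Karrer [FK] considered splittings over finitely generated undistorted subgroups with empty relative Morse boundary. They showed that each infinite component lies in the relative Morse boundary of a vertex group. Karrer, Miraftab and Zbinden [KMZ] call a family of sets *point-convergent* if, whenever $C_n$ are distinct members and $\xi_n,\zeta_n\in C_n$ form convergent sequences, the two limits agree. They proved that an infinite component with point-convergent orbit is the relative Morse boundary of its stabilizer.

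Cordes, Karrer and Ruane [CKR] call $G$ *Morse accessible* if finitely many iterated splittings of the above kind lead to subgroups with connected, possibly empty, relative Morse boundary. Their main theorem identifies the infinite components and their stabilizers for such groups. In [CKR, Section 7] they raise the problem of allowing distorted edge groups.

Call $D\le G$ *thin* if, for each Morse gauge $N$, only finitely many elements of $D$ are joined to $1$ by an $N$-Morse geodesic. Equivalently, the limit set of $D$ in the sense of [CD] is empty. For undistorted subgroups this is the same as having empty relative Morse boundary. A *thin hierarchy* is an iterated splitting over thin subgroups that has no infinite branch (Definition 3.1).

**Theorem A.** *Let $G$ be a finitely generated group with a thin hierarchy whose leaf groups have connected, possibly empty, relative Morse boundary. Then:*

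1. *the leaf groups with non-empty relative Morse boundary are exactly the stabilizers of the infinite components of $\partial_*G$;*
2. *every infinite component $C$ satisfies $C=(\partial_*\operatorname{stab}(C),G)$;*
3. *the family of infinite components is point-convergent.*

For Morse accessible groups these statements are due to [CKR]. Theorem A also applies to groups with no Morse accessible subgroup of finite index (Example 6.1).

### 1.2. CAT(0) groups that are not Morse accessible

Statements (2) and (3) do not mention a hierarchy, so one would like them to hold without one. Karrer, Miraftab and Zbinden ask whether (3), and hence (2), holds for every finitely generated group [KMZ, Question 1.4]. Dunwoody's theorem suggests that finite presentability might suffice. Our main result is that both fail even for CAT(0) groups.

**Theorem B.** *There is a compact, non-positively curved, piecewise Euclidean $3$-complex, with fundamental group $G$, and an infinite component $C$ of $\partial_*G$ such that:*

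1. *$C\not\subseteq(\partial_*\operatorname{stab}(C),G)$, so $C$ is not the relative Morse boundary of any subgroup;*
2. *the family of translates of $C$ is not point-convergent;*
3. *$\operatorname{stab}(C)$ is not finitely generated;*
4. *$\partial_*G$ has infinitely many $G$-orbits of components homeomorphic to a circle.*

Point-convergence of the family of all infinite components is a topological property of $\partial_*G$, which is a quasi-isometry invariant. Theorems A and B therefore give:

**Corollary C.** *There is a CAT(0) group that is not quasi-isometric to any Morse accessible group.*

The group in Theorem B splits twice over thin subgroups, leaving an infinitely generated group $K$. We have enough control over $K$ to write a computation into its relators. The computation forces infinitely many uniformly Morse elements to stabilize $C$, while an infinite sequence of splittings of $K$ keeps the stabilizer small.

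Several ideas come from earlier work. The proof of Theorem A adapts the half-tree argument of [FK], but works throughout in the metric of $G$. Deriving infinitely many relators from one by commutation relations is familiar from the Dicks–Leary presentations [DL]. The encoding of registers by prime exponents is due to Minsky and Conway [Mi, Con]. Infinite sequences of splittings also underlie Dunwoody's inaccessible group [Du2].

### 1.3. Outline

Section 2 collects preliminaries, and Section 3 proves Theorem A. Section 4 builds a CAT(0) group from any graph described by finitely many affine maps of $\mathbb Z$. Section 5 chooses the graph and proves Theorem B. Section 6 gives two further examples, one of which shows that Morse accessibility is not a commensurability invariant.

## 2. Preliminary definitions and results

### 2.1. Morse boundaries

Fix a Cayley graph of the finitely generated group $G$, with metric $d$. As in [CKR], a quasi-geodesic is *$N$-Morse* if every $(k,k')$-quasi-geodesic joining two of its points lies within $N(k,k')$ of the subpath between them. The *stratum* $\partial_*^NG$ consists of the classes of $N$-Morse geodesic rays from $1$. A subset of $\partial_*G$ is closed exactly when it meets every stratum in a closed set. We call a pair of points *$N$-Morse* if an $N$-Morse geodesic joins them, and we abbreviate
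$$\partial H=(\partial_*H,G).$$

We use the following facts from [Cor], [CD] and [FK, Section 2].

- **(M1)** If $(x,y)$ and $(y,z)$ are $N$-Morse, then $(x,z)$ is $N'$-Morse, with $N'$ depending only on $N$. Pairs at bounded distance are uniformly Morse.
- **(M2)** A quasi-geodesic whose endpoints are close to those of a Morse geodesic is Hausdorff close to it. A Morse quasi-geodesic segment or ray is Hausdorff close to a Morse geodesic with the same starting point. The resulting bounds and gauges depend only on the given ones.
- **(M3)** A sequence of $N$-Morse rays from $1$ has a subsequence converging to an $N$-Morse ray, and along it the endpoints converge. Strata are compact and metrizable, $\partial_*G$ is Hausdorff, and every compact subset lies in a stratum.
- **(M4)** Suppose $S\le G$ is *stable*, meaning that it is undistorted and its pairs of points are uniformly Morse. Then $S$ is hyperbolic and $\partial S$ is homeomorphic to its Gromov boundary.

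### 2.2. Thin and tame subgroups

**Lemma 2.1.** *Let $D\le G$.*

1. *If $D$ is thin and $x,y\in G$, then for each $N$ only finitely many pairs $(1,g)$ with $g\in xDy$ are $N$-Morse. In particular, conjugates of $D$ are thin and $\partial D=\emptyset$.*
2. *If $D$ is finitely generated and undistorted and $\partial D=\emptyset$, then $D$ is thin.*
3. *$\partial D$ is never a single point.*

*Proof.* Part (1) follows from (M1).

For (2), by (M2) the $N$-Morse geodesics from $1$ to points of $D$ lie in a uniform neighborhood of $D$. If there were infinitely many, a limit ray would give a point of $\partial D$.

For (3), let $\gamma$ be a Morse ray and choose $h_i\in D$ with $d(h_i,\gamma(i))$ bounded. A subsequence of the rays $h_i^{-1}\gamma$, recentered at time $i$, converges to a Morse geodesic line in a bounded neighborhood of $D$. Its endpoints are distinct points of $\partial D$. ∎

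The following property replaces undistortedness of vertex groups. The group $G$ itself clearly has it.

**Definition 2.2.** A subgroup $H\le G$ is *tame* if for every $N$ there is $R$ such that every $N$-Morse ray from $1$ to a point of $\partial H$ lies within $R$ of $H$.

## 3. Thin hierarchies and their consequences

### 3.1. Definition of thin hierarchies

**Definition 3.1.** A *thin splitting* of $H\le G$ is an action of $H$ on a simplicial tree, without inversions, whose edge stabilizers are thin in $G$. A *piece* of $G$ is the last term of a finite chain $G=H_0\ge\dots\ge H_k$ in which each $H_{i+1}$ is a vertex stabilizer in a thin splitting of $H_i$.

A *thin hierarchy* is a rooted tree with no infinite branch whose vertices are labeled by subgroups, the root by $G$. Each non-leaf label comes with a thin splitting, and its children are labeled by the stabilizers of one vertex from each orbit. The *leaf groups* are the $G$-conjugates of the labels of leaves.

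A vertex may have infinitely many children. Leaf groups are pieces. The edge groups of a Morse hierarchy in the sense of [CKR] are undistorted in $G$, so every Morse hierarchy is thin by Lemma 2.1(2).

### 3.2. A single splitting

**Proposition 3.2.** *Let $H$ be tame, with a thin splitting $H\curvearrowright T$. There is an $H$-equivariant map $\pi$ from $\partial H$ to the set of vertices and ends of $T$ with the following properties.*

1. *For every vertex $w$, we have $\pi^{-1}(w)=\partial H_w$, and $H_w$ is tame.*
2. *The map $\pi$ is constant on connected subsets of $\partial H$.*
3. *Let $\xi_n,\zeta_n\in\partial H$ converge to $\xi,\zeta$. Suppose there are a vertex $v$ and distinct edges $e_n$ such that $e_n$ separates $v$ from both $\pi(\xi_n)$ and $\pi(\zeta_n)$. Then $\xi=\zeta$. In particular, each end has at most one preimage.*

*Proof.* We begin with an observation.

$(*)$ *For each gauge $N$ and finite set $E$ of edges of $T$, the $N$-Morse pairs $(h,h')$ in $H$ with $hE\cap h'E\ne\emptyset$ have $d(h,h')$ uniformly bounded.*

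Indeed, $h^{-1}h'$ lies in one of finitely many cosets of edge stabilizers, so Lemma 2.1(1) applies.

An *$(N,R)$-shadow* of $\xi\in\partial H$ is a sequence $1=h_0,h_1,\dots$ in $H$ with $d(h_i,\gamma(i))\le R$, where $\gamma$ is an $N$-Morse ray from $1$ to $\xi$. Fix a vertex $v$ and put $\omega_i=[h_iv,h_{i+1}v]$. Then $\omega_i\subseteq h_iT_R$, where $T_R$ is the finite tree spanned by the points $hv$ with $h\in H$ and $d(1,h)\le 2R+1$. By (M1), all pairs of terms of $(N,R)$-shadows are uniformly Morse. So $(*)$ gives:

- **(a)** There is $L=L(N,R,v)$ such that, if segments $\omega_i$ and $\omega'_j$ of two $(N,R)$-shadows share an edge, then $d(\gamma(i),\gamma'(j))\le L$. The two shadows may coincide.
- **(b)** For each edge $e$ there is $L_e=L_e(N,R,v)$ such that $e\not\subseteq\omega_i$ for $i\ge L_e$.

**Definition of $\pi$.** By (b), the points $h_iv$ eventually lie on one side of each edge $e$. Orient $e$ towards that side. Given another shadow $(h'_i)$ of $\xi$ and another vertex $v'$, the distances $d(h_i,h_i')$ are bounded. Hence the edges of $[h_iv,h'_iv']$ lie in $h_iE$ for a fixed finite set $E$. By $(*)$, applied to the pairs $(1,h_i)$ and the set $E\cup\{e\}$, they include $e$ for only finitely many $i$.

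So the orientation depends only on $\xi$, and it is $H$-equivariant. No vertex has two outgoing edges. Thus all edges point towards a single vertex or end, which we call $\pi(\xi)$.

**Proof of (1).** Take $v=w$. If $\xi\in\partial H_w$, a shadow in $H_w$ shows that $\pi(\xi)=w$.

Conversely, let $\pi(\xi)=w$ and let $\gamma$ be an $N$-Morse ray from $1$ to $\xi$. By tameness it has an $(N,R)$-shadow with $R$ depending only on $N$. Put $J=\{i:w\in\omega_i\}$, so that $0\in J$. Let $i\in J$. If $h_{i+1}w=w$, then $i+1\in J$. Otherwise $\omega_i$ contains the first edge $e$ of $[w,h_{i+1}w]$. Since $e$ points towards $w$, some $\omega_j$ with $j>i$ also contains $e$. Then $j\in J$, and $j-i\le L$ by (a). So $J$ is infinite, with uniformly bounded gaps.

For $i\in J$ we have $h_i^{-1}w\in T_R$. Hence $h_i$ lies in one of finitely many cosets $H_wg$, and these depend only on $R$ and $w$. Therefore $\gamma$ lies in a neighborhood of $H_w$ whose radius depends only on $N$ and $w$. This proves both assertions.

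**Proof of (2).** It suffices to show that the set of $\xi\in\partial H$ giving a specified orientation to an edge $e$ is closed in each stratum. Take a convergent sequence of such points in $\partial^N_*G$, with $(N,R)$-shadows for a common $R$. After passing to a subsequence, the rays converge and the shadows converge termwise to an $(N,R)$-shadow of the limit point. By (b), the orientation of $e$ is determined by the term of index $L_e$. It is therefore preserved in the limit.

**Proof of (3).** By (M3) and tameness, the points $\xi_n,\zeta_n$ have $(N,R)$-shadows for common $N$ and $R$, along rays $\gamma_n,\gamma'_n$. Both associated paths in $T$ cross $e_n$, say at steps $i_n$ and $j_n$. Only finitely many edges can be crossed by $(N,R)$-shadows before a given step, so $i_n\to\infty$. By (a), $d(\gamma_n(i_n),\gamma'_n(j_n))\le L$. By (M2), the limit rays along a subsequence are asymptotic, so $\xi=\zeta$. The last assertion follows by taking constant sequences. ∎

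**Corollary 3.3.** *Let $H$ be a piece. Then $H$ is tame, every component of $\partial_*G$ that meets $\partial H$ lies in $\partial H$, and $g\partial H\cap\partial H\neq\emptyset$ implies $g\in H$.*

*Proof.* Induct along the chain defining $H$. The three claims pass from a subgroup to a vertex stabilizer by Proposition 3.2(1), (2) and the equivariance of $\pi$. ∎

### 3.3. From splittings to hierarchies: the proof of Theorem A

Let $C$ be an infinite component. Suppose a translate of $C$ lies in $\partial H$ for a non-leaf label $H$. By Proposition 3.2, $\pi$ sends this translate to a single vertex. So a further translate lies in $\partial H'$ for a child $H'$. As there is no infinite branch, $C\subseteq\partial L$ for some leaf group $L$. Since $\partial L$ is connected, $C=\partial L$, and Corollary 3.3 gives $\operatorname{stab}(C)=L$.

Conversely, let $L$ be a leaf group with $\partial L\ne\emptyset$. By Lemma 2.1(3), the connected Hausdorff space $\partial L$ is infinite. By Corollary 3.3 it is a component with stabilizer $L$. This proves (1) and (2).

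For (3), call a label $H$ *bad* if $\partial H$ contains distinct infinite components $C_n$ and points $\xi_n,\zeta_n\in C_n$ converging to different limits. Leaves are not bad. If $H$ is bad, then the vertices $\pi(C_n)$ take only finitely many values. Otherwise the last edges of the segments $[v,\pi(C_n)]$ would contradict Proposition 3.2(3) along a subsequence. Passing to a subsequence and translating, we find a bad child. A bad root would therefore give an infinite branch. ∎

## 4. CAT(0) groups from affine graphs

### 4.1. The construction

Let $F$ be the free group on $a,b,c$.

**Definition 4.1.** Let $\mathcal G$ be a finite directed graph, whose vertices we call *states* and whose edges we call *rules*. Suppose each rule $\rho$ has a label $g_\rho\in\{1,a^{\pm1},b^{\pm1},c\}$ and two maps $\alpha_\rho,\beta_\rho\colon\mathbb Z\to\mathbb Z$ of the form $n\mapsto\lambda n+\mu$ with $\lambda\ge1$. The associated *affine graph* $\Gamma$ has vertices $(q,n)$, where $q$ is a state and $n\in\mathbb Z$. For each rule $\rho$ from $q$ to $q'$ and each $n\in\mathbb Z$, it has an edge $(\rho,n)$ labeled $g_\rho$ from $(q,\alpha_\rho(n))$ to $(q',\beta_\rho(n))$. Rules and edges labeled $1$ are *silent*.

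We assume that $\mathcal G$ has girth at least $5$ and that distinct non-silent rules are at distance at least $2$. This can be arranged by subdividing each rule into five, with the label on the middle part and identity maps at the new states. Doing so subdivides each edge of $\Gamma$. Let $\mu_0$ be the largest value of $|\mu|$, and fix an odd integer $m\ge21(2\mu_0+1)+13$.

**A surface.** Take copies $\Pi_x$, for $x\in(\mathbb Z/2)^m$, of the regular right-angled hyperbolic $m$-gon. Glue side $i$ of $\Pi_x$ to side $i$ of $\Pi_{x+\delta_i}$, where $\delta_i$ is the $i$th basis vector. The result is a closed hyperbolic surface $\Sigma$ whose dual graph is the $1$-skeleton of the $m$-cube. Side $i$ of $\Pi_0$ extends to a simple closed geodesic $\kappa_i$ with four edges, no two of which lie in a common polygon. The curves $\kappa_1,\kappa_2$ meet in one vertex, and $\kappa_1,\kappa_3$ are disjoint.

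**A finite complex.** For each state $q$ take an oriented circle $\kappa_q$ with four edges and a marked vertex. For each rule $\rho$ from $q$ to $q'$, attach a copy $\Sigma_\rho$ of $\Sigma$ as follows.

- If $\rho$ is silent, identify $\kappa_1,\kappa_2$ with $\kappa_q,\kappa_{q'}$, placing both marked vertices at $\kappa_1\cap\kappa_2$.
- Otherwise, identify $\kappa_1,\kappa_3$ with $\kappa_q,\kappa_{q'}$, placing the marked vertices at the ends of side $2$ of $\Pi_0$. Label this side, directed from $\kappa_1$ to $\kappa_3$, by $g_\rho$.

The *constant letters* are $a,b,c$. The *variable letters* are the unlabeled edges of this complex, oriented compatibly with the circles. A variable letter is *plain* if it lies on none of the circles $\kappa_q$. Each polygon reads a word in $m$ distinct letters. At most one of them is constant, and sides $4,\dots,m$ are plain.

The *faces* are the polygons, together with one extra symbol $f_0$ whose letters are declared to be $a$ and $c$. Let $I$ be the bipartite graph joining each face to its letters.

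**Lemma 4.2.** *The graph $I$ has girth at least $8$.*

*Proof.* Suppose an embedded cycle passes through at most three faces. Distinct polygons containing constant letters come from distinct non-silent rules. So they share no variable letter, and they cannot both share variable letters with a third polygon. Since a polygon has at most one constant letter, this excludes cycles through a constant letter, including those through $f_0$.

The faces of the cycle cannot all lie in one surface, because the cube graph has girth $4$. Hence some $\Sigma_\rho$ contains exactly one of them. Its two letters in the cycle lie on circles, and these circles are distinct. The other faces then give a path of length at most $2$ in $\mathcal G$ that joins the ends of $\rho$ and avoids $\rho$. This contradicts the girth assumption. ∎

**The groups.** For a constant letter $e$, let $P_e=\langle e\rangle$. For a variable letter $e$, let $P_e$ be free on $u_e,s_e$. The elements
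$$u_{e,n}=s_e^nu_es_e^{-n}\qquad(n\in\mathbb Z)$$
freely generate a subgroup $D_e\le P_e$.

Let $f$ be a polygon of $\Sigma_\rho$, where $\rho$ goes from $q$ to $q'$. For a variable letter $e$ of $f$, let $\nu_{e,f}$ be $\alpha_\rho$ if $e\subseteq\kappa_q$, let it be $\beta_\rho$ if $e\subseteq\kappa_{q'}$, and let it be the identity if $e$ is plain. Write $\lambda_{e,f}$ for its slope. Let $r_{f,n}$ be the boundary word of $f$ with each variable letter $e$ replaced by $u_{e,\nu_{e,f}(n)}$.

Let $\phi_f$ be the automorphism of $\ast_{e\in f}P_e$ that conjugates each variable factor $P_e$ by $s_e^{\lambda_{e,f}}$ and fixes the constant letter, if there is one. Then $\phi_f(r_{f,n})=r_{f,n+1}$. Define
$$A_f=\big(\ast_{e\in f}P_e\big)\big/\langle\!\langle r_{f,n}:n\in\mathbb Z\rangle\!\rangle,\qquad Z_f=A_f\rtimes_{\phi_f}\langle t_f\rangle,\qquad B_f=Z_f\times\mathbb Z.$$
In $Z_f$, all the relators $r_{f,n}$ follow from $r_{f,0}$ by conjugation. For the extra face, put $A_{f_0}=Z_{f_0}=P_a*P_c$ and $B_{f_0}=Z_{f_0}\times\mathbb Z$.

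Finally, let $G=G(\Gamma)$ be the colimit of the homomorphisms $P_e\to B_f$ for $e\in f$.

### 4.2. Non-positive curvature

We use the following results of [BH]. A $2$-complex with finitely many shapes of Euclidean (respectively hyperbolic) cells has curvature at most $0$ (respectively $-1$) if its vertex links have girth at least $2\pi$ (II.5.2, II.5.6). Non-positive curvature of compact spaces is preserved by gluing along isometric locally convex subspaces (II.11.6), and by attaching a tube $Y'\times[0,1]$ along local isometries (II.11.13). Local isometries between complete non-positively curved spaces lift to isometric embeddings of universal covers (II.4.14).

**Proposition 4.3.** *The group $G$ is the fundamental group of a compact non-positively curved piecewise Euclidean $3$-complex. The groups $P_e$ and $B_f$ embed in $G$, and each $B_f$ is thin.*

*Proof.* Let $\Lambda=\max\lambda_{e,f}$. Realize $P_e$ by a rose $R_e$. Give $s_e$ length $\Lambda$ when $e$ is plain, and give every other petal length $1$. Let $V_e$ be the link of the vertex of $R_e$. When $e$ is plain, call the two ends of $u_e$ *plain points*. Fix a polygon $f$.

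**Step 1: the mapping torus.** For $e\in f$, form the product of $R_e$ with a circle $\sigma_e$. Let $t_f$ be the simple closed geodesic through the base point that represents $s_e^{\lambda_{e,f}}\sigma_e$, or $\sigma_e$ if $e$ is constant. Choose the length of $\sigma_e$ so that $t_f$ has length $\sqrt2\Lambda$. For variable $e$, the angle between $t_f$ and $s_e$ lies in $[\pi/4,\pi/2)$, and it equals $\pi/4$ if $e$ is plain.

Glue these products along $t_f$. The result $Y_f^0$ is non-positively curved, with fundamental group $(\ast_{e\in f}P_e)\rtimes_{\phi_f}\mathbb Z$. The link $L_f^0$ of its base point is the union of the spherical suspensions of the sets $V_e$, glued at two points $t_f^\pm$. These two points are at distance $\pi$ in each suspension.

Every point of $V=\bigcup_{e\in f}V_e$ is at distance at least $\pi/4$ from $t_f^\pm$, and plain points are at distance $3\pi/4$ from them. This gives the following lower bounds in $L_f^0$.

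| Pair of distinct points of $V$ | Distance at least |
|---|---|
| any pair | $\pi/2$ |
| both in the same $V_e$ | $\pi$ |
| at least one plain | $\pi$ |
| plain points of different letters | $3\pi/2$ |

**Step 2: the relator.** The loop $r_{f,0}$ consists of unit edges. Sides $1,2,3$ contribute an arc of length $k\le3(2\mu_0+1)$, and the remaining $m-3$ edges are plain.

Build a disc as follows. Put a unit square on each edge of an arc of length $k$. At each of its $k+1$ vertices insert a fan of three further squares, so that all the squares form a chain glued along sides. This disc has perimeter $8k+8$. Glue a regular Euclidean $(m-7k-9)$-gon to a boundary edge off the arc, noting that $m-7k-9\ge4$. The perimeter is now $k+m-3$. All vertices lie on the boundary and have angle at least $\pi/2$, and those on the arc have angle at least $2\pi$.

Attach this disc to $Y_f^0$ along $r_{f,0}$, matching the two arcs. We obtain a complex $Y_f$ with fundamental group $Z_f$. Its link $L_f$ arises from $L_f^0$ by adding *long* arcs, of length at least $2\pi$, and *short* arcs, of length at least $\pi/2$. Each short arc joins plain points of different letters, and no two short arcs share an endpoint.

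Consider an embedded cycle in $L_f$ without long arcs. If it has no short arc, it has length at least $2\pi$ by Step 1. If it has exactly one, its length is at least $\pi/2+3\pi/2$. If it has several, it contains two paths in $L_f^0$ between distinct plain points, each of length at least $\pi$. So $Y_f$ is non-positively curved.

Similarly, an embedded path of length less than $\pi$ between points of $V$ either lies in $L_f^0$ or is a single short arc. So the first two rows of the table remain valid in $L_f$. All this holds trivially for $Y_{f_0}=R_a\vee R_c$.

**Step 3: assembling the faces.** Attach all the $Y_f$ to $\bigvee_eR_e$ along their roses. Call the result $Y$, and let $L$ be the link of its base point.

Suppose $L$ has an embedded cycle of length less than $2\pi$. Cut it into maximal arcs that each lie in one $L_f$. There are at least two arcs, and each has length at least $\pi/2$, so there are at most three. By Lemma 4.2, some arc has both ends in the same $V_e$, and so has length at least $\pi$. The rest of the cycle is either another such arc or a union of two arcs. In both cases it has length at least $\pi$, a contradiction. So $Y$ is non-positively curved.

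An embedded path in $L$ of length less than $\pi$ that meets $L_f$ exactly in its two ends would lie in a single $L_{f'}$ and join different letters of $f$. This also contradicts Lemma 4.2. So $Y_f$ is locally convex in $Y$. Each $R_e$ is locally convex in $Y_f$ by the second row of the table.

Finally, for each $f$ in turn, attach the tube $Y_f\times[0,1]$ by the inclusion at both ends. Each step preserves non-positive curvature and leaves the previous space locally convex. The final space has fundamental group $G$ and contains each $Y_f\times S^1$ as a locally convex subspace. Hence $P_e$ and $B_f$ embed, and $B_f$ is undistorted. Being a product of two infinite groups, $B_f$ has no Morse rays. So it is thin by Lemma 2.1(2). ∎

### 4.3. An infinitely generated piece

**Proposition 4.4.** *The group $K=\langle a,b,c,\ u_{e,n}\mid r_{f,n}\rangle$, where $e$ ranges over variable letters, $f$ over polygons and $n$ over $\mathbb Z$, embeds in $G$ as a piece.*

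*Proof.* Put $G_1=(\ast_eP_e)/\langle\!\langle r_{f,n}\rangle\!\rangle$. There are natural maps $K\to G_1\to G$. Comparing presentations, we see that $G$ is obtained from $G_1$ by attaching each $B_f$ along $A_f$. Likewise $G_1$ is obtained from $K$ by attaching each variable $P_e$ along $D_e$.

The groups $A_f$ and $D_e$ inject into $G$, so they inject into $G_1$ and $K$ respectively. Both descriptions are therefore trees of groups. Their edge groups lie in the groups $B_f$, and so are thin. ∎

### 4.4. Morse geodesics

We detect Morse geodesics through an action of $G$ on a negatively curved complex.

**Lemma 4.5.** *Let $f$ be a face. No non-trivial cyclically reduced word in $\ast_{e\in f}P_e$ with fewer than $m$ syllables is trivial in $A_f$.*

*Proof.* We may assume that $f$ is a polygon. Put $D_g=P_g$ for a constant letter $g$, and let $K_f=(\ast_{e\in f}D_e)/\langle\!\langle r_{f,n}\rangle\!\rangle$. As above, $A_f$ is a tree of groups with center $K_f$, leaves $P_e$ and edge groups $D_e$.

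For a set $J$ of letters of $f$, put $K_J=\langle D_e:e\in J\rangle$ and $A_J=\langle P_e:e\in J\rangle$. By normal forms, $A_J$ is the tree of groups with center $K_J$ and leaves $P_e$ for $e\in J$. Moreover, $A_J\cap P_e=K_J\cap D_e$ for $e\notin J$.

For any variable letter $e$, we can use the relators to eliminate the generators $u_{e,\nu_{e,f}(n)}$. So $K_f$ is free on the remaining generators. Consequently $A_J=\ast_{e\in J}P_e$ whenever $J$ omits a variable letter.

A counterexample must therefore involve every variable letter. So $f$ has a constant letter $g$, on side $2$, and the word consists of exactly one syllable from each variable letter. Let $e$ be side $5$, and let $J$ consist of the other variable letters. The $e$-syllable is a non-trivial element of $K_J\cap D_e$.

Eliminating the $u_{e,n}$ expresses each of them as a word that contains $g^{\pm1}$ and whose two outer letters are the generators of index $n$ for sides $4$ and $6$. No cancellation occurs in a reduced product of these words. So every non-trivial element of $D_e$ involves $g$, and $K_J\cap D_e=1$. This is a contradiction. ∎

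Let $\mathcal X$ be the simplicial complex with vertex set $G\sqcup\bigsqcup_eG/P_e\sqcup\bigsqcup_fG/B_f$, spanned by the edges $\{g,gP_e\}$ and the triangles $\{g,gP_e,gB_f\}$ with $e\in f$. It is the development of a simple complex of groups over the cone on $I$, with colimit $G$. Hence it is simply connected [BH, II.12.20].

Make each triangle hyperbolic, with angles $\pi/4,\pi/2,\pi/m$ in the order listed, and give all edges $\{g,gP_e\}$ the same length. The link of $g$ is $I$, which has girth at least $8$. The link of $gP_e$ is a simple bipartite graph. The link of $gB_f$ has girth at least $2m$ by Lemma 4.5. Hence $\mathcal X$ is CAT$(-1)$.

Let $o\in\mathcal X$ be the vertex $1$, and let $U$ be its open star. The translates $gU$ are pairwise disjoint. A geodesic segment lies in finitely many simplices [BH, I.7.29], so it meets only finitely many of these translates.

For a finite set $\Omega\subseteq G$ and $\varepsilon>0$, an *$(\Omega,\varepsilon)$-track* is a sequence $(g_i)$ in $G$ such that:

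- $g_i^{-1}g_{i+1}\in\Omega$ for all $i$;
- there are a geodesic $\ell$ in $\mathcal X$ and times $\tau_i$, with $\tau_{i+1}\ge\tau_i+\varepsilon$, such that the open $\varepsilon$-ball about $\ell(\tau_i)$ lies in $g_iU$.

**Lemma 4.6.** *Every $(\Omega,\varepsilon)$-track is a Morse quasi-geodesic in $G$, with constants and gauge depending only on $\Omega$ and $\varepsilon$.*

*Proof.* It suffices to treat a finite track $g_0,\dots,g_n$, with $\ell$ defined on $[\tau_0,\tau_n]$. For $h\in G$, let $p(h)$ be the parameter of the projection of $ho$ to $\ell$. The map $p$ is Lipschitz, and the quantities $|p(g_i)-\tau_i|$ and $\tau_{i+1}-\tau_i$ are uniformly bounded. So the track is a uniform quasi-geodesic. There is also a uniform $C_0$ such that
$$d(h,h')\le C_0\big(|p(h)-p(h')|+R+1\big)$$
whenever $h$ and $h'$ lie within $R$ of the track.

Since $\mathcal X$ is CAT$(-1)$, the segment $[ho,h'o]$ passes within $\varepsilon/2$ of every point of $\ell$ that lies between the two projections and far enough from both, in terms of $\varepsilon$. So there is a uniform $W$ such that $|p(h)-p(h')|>W$ forces $[ho,h'o]$ to meet some $g_iU$. Then $[o,h^{-1}h'o]$ meets $h^{-1}g_iU$. If also $d(h,h')\le M$, this confines $h^{-1}g_i$ to a finite set depending only on $M$.

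Thus for each $M$ there is $R$ with the following property: if $d(h,h')\le M$ and $h$ is at distance at least $R$ from the track, then $|p(h)-p(h')|\le W$.

Now take a $(k,k)$-quasi-geodesic edge path with ends on the track. Choose an integer $M\ge2kC_0W$ and a corresponding integer $R$. Consider a subpath of length $l$ that stays at distance at least $R$ from the track and has its ends at distance $R$. Then
$$l/k-k\le C_0\big(W(l/M+1)+R+1\big).$$
This bounds $l$, and hence the distance of the path from the track. ∎

Call a word $p_1p_2\cdots$ with $1\neq p_i\in P_{e_i}$ *straight* if consecutive letters $e_i,e_{i+1}$ are distinct and lie in no common face.

**Corollary 4.7.** *Straight words whose syllables lie in a fixed finite set define uniformly Morse uniform quasi-geodesics.*

*Proof.* Put $g_i=p_1\cdots p_i$. The edge path in $\mathcal X$ through $g_0,\ g_0P_{e_1},\ g_1,\dots$ makes an angle of at least $\pi$ at each vertex. So it is a geodesic, and $(g_i)$ is a track with uniform data. ∎

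Let $\eta=(\rho,n)$ be an edge of $\Gamma$, with $\rho$ starting at $q$. Label the edges of $\Sigma_\rho$ by generators of $K$ so that each polygon $f$ reads $r_{f,n}$, and call the labeled surface $\Sigma_\eta$. Reading loops at the marked vertex of $\kappa_q$ defines a homomorphism $\pi_1\Sigma\to K$. Let $S_\eta$ be its image.

**Proposition 4.8.** *This homomorphism is injective, and $S_\eta$ is stable in $G$. In particular, $\partial S_\eta$ is a circle.*

*Proof.* Lift the tiling to $\mathbb H^2$. Reading labels gives an equivariant map $x\mapsto g_x$ from its vertices to $G$. Send the midpoint of an edge at $x$ with letter $e$ to $g_xP_e$, and the center of a polygon at $x$ of type $f$ to $g_xB_f$. This defines a map $\mathbb H^2\to\mathcal X$ that is isometric on each barycentric triangle.

Adjacent polygons are distinct faces, adjacent sides of a polygon have distinct letters, and all edge labels are non-trivial. So on each link the map is an immersion of a circle of length $2\pi$ into a graph of girth at least $2\pi$. Such an immersion is an isometric embedding. Hence $\mathbb H^2\to\mathcal X$ is a local isometry, and so an isometric embedding. It follows that $\pi_1\Sigma$ injects and is undistorted.

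The distance to $\mathcal X\setminus GU$ is a continuous $S_\eta$-invariant function on $\mathbb H^2$. It is positive off the dual graph of the tiling. Since $m$ is odd, the dual graph contains no geodesic line. By compactness of the unit tangent bundle of $\Sigma$, there are $l$ and $\varepsilon\in(0,1)$ such that the function exceeds $\varepsilon$ somewhere on every geodesic segment of length $l$.

The $\varepsilon$-ball about such a point lies in $g_xU$ for a nearby vertex $x$. Choosing such points along a geodesic, with gaps between $1$ and $l+1$, produces an $(\Omega,\varepsilon)$-track. By cocompactness, one finite set $\Omega$ serves for all geodesics. Any two elements of $S_\eta$ are uniformly close to the ends of such a track. Now apply Lemma 4.6, (M1), (M2) and (M4). ∎

For a vertex $v=(q,n)$ of $\Gamma$, let $x_v=u_{e_1,n}u_{e_2,n}u_{e_3,n}u_{e_4,n}$ be the word read around $\kappa_q$ from its marked vertex. The word $x_v^\infty$ is straight. Let $\xi_v\in\partial_*G$ be its endpoint, and let $C_v$ be the component containing $\xi_v$.

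**Corollary 4.9.** *If an edge path in $\Gamma$ from $v$ to $v'$ reads $g\in F$, then $C_v=gC_{v'}$. If $v$ is not isolated, then $C_v$ is infinite.*

*Proof.* It suffices to consider a single edge $\eta$. The group $S_\eta$ contains $x_v$ and $gx_{v'}g^{-1}$. So the circle $\partial S_\eta$ contains both $\xi_v$ and $g\xi_{v'}$. ∎

## 5. Application: the proof of Theorem B

### 5.1. An infinite sequence of splittings

In $F$, define
$$y_0=b,\qquad y_{j+1}=y_jay_j^{-1},\qquad z_j=y_jcy_j^{-1},\qquad F_j=\langle a,c,y_j,z_0,\dots,z_{j-1}\rangle.$$
Consider the free group on the symbols $a,c,y_{j+1},z_0,\dots,z_j$, and its HNN extension with stable letter $y_j$ and relations
$$y_jay_j^{-1}=y_{j+1},\qquad y_jcy_j^{-1}=z_j.\tag{5.1}$$
The extension is free on $a,c,y_j,z_0,\dots,z_{j-1}$. By induction, the listed generators of $F_j$ form a basis, and $F_j$ is the HNN extension (5.1) of $F_{j+1}$. Every $F_j$ contains $c$ and all the $z_i$.

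### 5.2. The affine graph

**Lemma 5.1.** *There is an affine graph $\Gamma$, satisfying the assumptions of Section 4.1, with a vertex $v_0$ such that:*

1. *the state of $v_0$ meets only silent rules;*
2. *every $z_j$ is read along a closed path at $v_0$;*
3. *there are elements $w_v\in F$, with $w_{v_0}=1$, such that for each edge from $v$ to $v'$ with label $g$, the element $w_vgw_{v'}^{-1}$ is trivial if $g\neq c$, and lies in $\{c,z_0,z_1,\dots\}$ if $g=c$.*

*Proof.* A register machine has finitely many states, and registers $1,\dots,r$ holding non-negative integers. In each state other than the halting state $q_h$, it executes one fixed instruction of one of the following kinds:

- add $1$ to a register;
- test a register, subtract $1$ if it is positive, and branch according to the outcome;
- print one of $a^{\pm1},b^{\pm1}$.

Register machines compute all recursive functions [Mi]. So there is a machine that, started in state $q_0$ with $j$ in register $1$ and $0$ elsewhere, prints $y_j$ and halts with $j$ in register $1$. Add a register $0$ that is never tested and is increased after each original instruction. Then no configuration recurs in any run.

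Choose distinct odd primes $p_0,\dots,p_r$. An odd integer $k$ encodes the contents of register $i$ by the exponent of $p_i$ in $k$. Write $[q,k]$ for the vertex $(q,(k-1)/2)$. The moves of the machine have the forms
$$[q,k]\to[q',p_ik],\qquad [q,p_ik]\to[q',k],\qquad [q,k]\to[q',k].$$
The last form is used for printing, where it carries the printed letter, and for a failed test, where $k$ is restricted to be prime to $p_i$. All moves other than printing are silent. After splitting the restrictions into residue classes, we have finitely many affine rules.

Halting vertices have no outgoing edge, all other vertices have exactly one, and there is no directed cycle. So this graph is a forest, and each of its trees has at most one halting vertex.

Next add silent edges $[q_0,k]\to[q_0,p_1k]$ for all odd $k$ prime to $p_2\cdots p_r$. They form disjoint rays $([q_0,p_1^jk])_{j\ge0}$, where $k$ is prime to $p_1\cdots p_r$. From the $j$th vertex of such a ray, the machine prints $y_j$ and reaches $[q_h,p_1^jkM_j]$. Here $M_j$ is prime to $p_1$ and depends only on $j$. This halting vertex determines $j$ and $k$. Thus each of the previous trees contains at most one vertex of the rays, and the enlarged graph is still a forest.

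Root each of its components at the start of its ray if it has one, otherwise at its halting vertex if it has one, and otherwise anywhere. Let $w_v$ be the element read from the root to $v$. Finally, add a loop labeled $c$ at each halting vertex. Then (2) and (3) hold with $v_0=[q_0,1]$.

Subdivide each rule into five as in Section 4.1, and extend $w$ so that it is constant along silent edges. This preserves (2) and (3) and gives (1). ∎

To the graph of Lemma 5.1, add one more silent rule $\rho_*$ between two new states, with identity maps. Put $w_v=1$ at the new vertices. From now on $\Gamma$ denotes the resulting graph, and
$$G=G(\Gamma),\qquad \xi_0=\xi_{v_0},\qquad C=C_{v_0},\qquad H=\operatorname{stab}(C).$$
By Corollary 4.9, $C$ is infinite and every $z_j$ lies in $H$.

### 5.3. Bounding the stabilizer

**Proposition 5.2.** *We have $H\le K$, and the cosets $Hy_j$ are pairwise distinct.*

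*Proof.* Glue the surfaces $\Sigma_\eta$ along circles indexed by the vertices of $\Gamma$, following the pattern of Section 4.1. The variable edges of the resulting complex $X$ are exactly the generators $u_{e,n}$, and its polygons read the relators of $K$.

The marked vertices for $v$ and $v'$ coincide in $X$ only if a silent path joins $v$ to $v'$. In that case $w_v=w_{v'}$. So $w$ is a well-defined function on the marked vertices of $X$. Extend it by $1$ to the other vertices.

For each variable edge $u$ from $x$ to $x'$, put $u'=w(x)\,u\,w(x')^{-1}$. Let $\Phi$ be the free group on the elements $u'$. The free group on the generators of $K$ is then $F*\Phi$. After conjugation, each relator becomes the same word in the $u'$, with its constant letter $g$ replaced by the corresponding element $w_vgw_{v'}^{-1}$. By Lemma 5.1(3), we obtain
$$K=(F*\Phi)/\langle\!\langle\mathcal R\rangle\!\rangle,\qquad\text{where }\mathcal R\subseteq F_j*\Phi\text{ for every }j.$$
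Also $x_{v_0}\in\Phi$, because $w_{v_0}=1$.

Define $K_j=(F_j*\Phi)/\langle\!\langle\mathcal R\rangle\!\rangle$, so that $K_0=K$. Then $K_j$ is obtained from $K_{j+1}$ by adding the generator $y_j$ and the relations (5.1). The pairs $a,c$ and $y_{j+1},z_j$ freely generate subgroups of $K_{j+1}$, since their images in $G$ freely generate conjugates of $A_{f_0}$. So $K_j$ is an HNN extension of $K_{j+1}$, with stable letter $y_j$, over the thin subgroup $\langle a,c\rangle\le B_{f_0}$. By Proposition 4.4, every $K_j$ is a piece.

Since $\xi_0\in\partial K_j$, Corollary 3.3 gives $C\subseteq\partial K_j$ and $H\le K_j$ for all $j$. If $i>j$, then $Hy_i\subseteq K_{j+1}$. The stable letter $y_j$ is not in $K_{j+1}$, so $Hy_i\ne Hy_j$. ∎

### 5.4. Proof of Theorem B

Proposition 4.3 provides the required complex.

The words $y_j^{\pm1}$ and $z_j$ begin and end with $b^{\pm1}$, and they alternate between $b^{\pm1}$ and letters from $\{a^{\pm1},c\}$. No face contains $b$ together with $a$ or $c$. By Lemma 5.1(1), no face contains $b$ together with a letter of $x_{v_0}$. So the words $z_jx_{v_0}^\infty$ and $y_j^{-1}x_{v_0}^\infty$ are straight, with syllables in a fixed finite set. They are uniformly Morse by Corollary 4.7.

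The words $y_{j+1}^{\pm1}$ and $z_j$ all begin with $y_j$. Let $y_\infty$ be the limiting straight word, and let $\xi\in\partial_*G$ be its endpoint. By (M2) and (M3),
$$z_j\xi_0\longrightarrow\xi\qquad\text{and}\qquad y_j^{-1}\xi_0\longrightarrow\xi.$$

**Proof of (1).** Components are closed and $z_j\xi_0\in C$, so $\xi\in C$. All the $y_j$ lie uniformly close to a ray representing $\xi$. A bounded neighborhood of $H$ meets only finitely many cosets $Hg$, so Proposition 5.2 gives $\xi\notin\partial H$. If $C=\partial H'$ for some subgroup $H'$, then $H'\le H$ and so $C\subseteq\partial H$, a contradiction.

**Proof of (2).** The translates $y_j^{-1}C$ are distinct by Proposition 5.2. They contain the points $y_j^{-1}\xi_0$ and $y_j^{-1}z_j\xi_0=cy_j^{-1}\xi_0$, which converge to $\xi$ and $c\xi$. These limits are the two ends of the straight bi-infinite word $y_\infty^{-1}c\,y_\infty$, so they are distinct.

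**Proof of (3).** Let $\eta$ be one of the infinitely many edges in the component of $v_0$ in $\Gamma$, and let $v$ be its initial vertex. The group $S_\eta$ stabilizes $C_v$. By Corollary 4.9, $H$ contains a $K$-conjugate of $S_\eta$.

Consider the four edges of $\Sigma_\eta$ dual to the square $0,\delta_5,\delta_5+\delta_7,\delta_7$. They are plain, so they lie in no other surface of $X$. Every polygon contains either none or two of them. Counting them modulo $2$ therefore defines a homomorphism $\chi_\eta\colon K\to\mathbb Z/2$.

The curve $\kappa_5$ contains exactly one of the four edges, so $\chi_\eta$ is non-trivial on $S_\eta$, and hence on $H$. On the other hand, each element of $K$ is killed by all but finitely many of the $\chi_\eta$. So $H$ is not finitely generated.

**Proof of (4).** Put $S_n=S_{(\rho_*,n)}$. The surface $\Sigma_{(\rho_*,n)}$ has no constant edge and is a connected component of $X$. Its edges and polygons present the fundamental group of $\Sigma$ with all vertices identified, which is the free product of $S_n$ with a free group. Hence $K=K'*(\ast_{n\in\mathbb Z}S_n)$ for some group $K'$.

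In the corresponding splitting, the edge groups are trivial and the $S_n$ are the stabilizers of vertices in distinct orbits. So each $S_n$ is a piece, and the circle $\partial S_n$ is a component by Corollary 3.3. If $g\partial S_n=\partial S_{n'}$, then $g\in K$ by the same corollary. Equivariance in Proposition 3.2 now gives $n=n'$. ∎

## 6. Examples and a question

**Example 6.1 (Theorem A beyond Morse accessibility).** Let $\Gamma$ come from the single rule $\rho_*$. Then $K$ is the free product of the groups $S_n$ and a free group. Together with Proposition 4.4, this gives a thin hierarchy of $G(\Gamma)$ of height three. Its leaves are the groups $B_f$, the variable $P_e$, the $S_n$ and the trivial group. Their relative Morse boundaries are empty or circles, so Theorem A applies: the infinite components are exactly the translates of the circles $\partial S_n$.

As above, these form infinitely many orbits. A Morse accessible group has finitely many conjugacy classes of leaf groups, and hence finitely many orbits of infinite components. So no finite index subgroup of $G(\Gamma)$ is Morse accessible.

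**Example 6.2 (Morse accessibility is not a commensurability invariant).** Let $\Delta$ be the $(2,3,7)$ triangle group, and let $S$ be a normal orientable surface subgroup of finite index. Let $x\in S$ represent a non-separating simple closed curve. Put
$$G=\Delta*_{\langle x\rangle}(\langle x\rangle\times\mathbb Z),$$
and let $G'$ be the preimage of $S$ under the retraction $G\to\Delta$. The natural map $G\to\Delta\times\mathbb Z$ shows that the $\mathbb Z^2$ factor is undistorted, so it is thin.

The group $G'$ splits over conjugates of $\langle x\rangle$ into conjugates of $S$ and of $\mathbb Z^2$. The group $S$ splits over $\langle x\rangle$ with free vertex group, and a free group splits with trivial edge and vertex groups. So $G'$ is Morse accessible, and $\partial_*G=\partial_*G'$ is totally disconnected.

Let $E$ be the maximal virtually cyclic subgroup of $\Delta$ containing $x$. Since $\Delta$ is hyperbolic relative to $E$, the combination theorem of [Da] shows that $G$ is hyperbolic relative to $E*_{\langle x\rangle}\mathbb Z^2$. An infinite order element of $\Delta$ that is not conjugate into $E$ is not parabolic, as the retraction shows. So it is Morse [DS].

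Since $\Delta$ has property FA [Se], it lies in a leaf group $L$ of any thin hierarchy of $G$. Then $\partial L$ has at least two points, and so is disconnected. Thus $G$ is not Morse accessible. For the definition in [CKR], this answers negatively the question of quasi-isometry invariance [KMZ, Question 1.8].

The complex in Proposition 4.3 is not cubical, since its tori are glued along diagonals. Our construction therefore leaves the following open.

**Question 6.3.** Do statements (2) and (3) of Theorem A hold for every group acting geometrically on a CAT(0) cube complex?
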